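\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}

\title[Universality and the Approximate Product Property]
{Unique ergodicity or universality for dynamical systems with the approximate product property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
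We show that a system with the approximate product property and positive topological entropy realizes every aperiodic ergodic automorphism of smaller entropy, up to even Kakutani equivalence. In particular it has ergodic measures of all intermediate entropies, with no expansiveness assumption. We prove this under a weaker tracing property, whose zero-entropy examples are exactly the uniquely ergodic loosely Kronecker systems. Kakutani equivalence cannot be replaced by isomorphism in general, but it can under almost specification or average shadowing.
\end{abstract}

\maketitle

\section{Introduction}

How much does the topological entropy $h(f)$ of a system $(X,f)$ say about its space $\cm(X,f)$ of invariant measures? In general it says little, since there are uniquely ergodic subshifts of positive entropy \cite{HK}. One expects more when orbit segments can be glued together. A standard test, which goes back to a conjecture of Katok on diffeomorphisms, is whether every number in $[0,h(f))$ is the entropy of an ergodic measure.

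The approximate product property of Pfister and Sullivan \cite{PfSu} is one of the weakest gluing conditions in use. It permits both mistakes in the tracing and gaps of uncontrolled length between the segments, provided they are small in proportion. Write
\begin{align*}
\cm^\alpha(X,f)&:=\{\mu\in\cm(X,f):h_\mu(f)\ge\alpha\},\\
\cm_e(X,f,\alpha)&:=\{\mu\in\cm(X,f):\mu\text{ is ergodic and }h_\mu(f)=\alpha\}.
\end{align*}
Our starting point is the following pair of results of Sun.

\begin{theorem}[{\cite[Theorem 1.2]{Sun}, \cite[Theorem 1.4]{Sunint}}]\label{thmsun}
Suppose that $(X,f)$ has the approximate product property.
\begin{enumerate}
\item Unique ergodicity of $(X,f)$ is equivalent to $h(f)=0$.
\item If $(X,f)$ is also asymptotically entropy expansive, then $\cm_e(X,f,\alpha)$ is residual in $\cm^\alpha(X,f)$ for each $\alpha\in[0,h(f))$.
\end{enumerate}
\end{theorem}

The expansiveness hypothesis remains in the recent versions of (2) for group actions \cite{LCZ,ZR}. The analogous theorem of Li and Oprocha \cite{LO} for transitive systems with shadowing assumes upper semi-continuity of entropy. A much stronger conclusion is known under weak specification, where gaps can be prescribed and there are no mistakes. Such a system is \emph{universal}: every aperiodic ergodic automorphism of smaller entropy is isomorphic to one of its invariant measures. This extension of Krieger's theorem \cite{Kr} is due to Quas and Soo \cite{QS} under extra hypotheses, and to Burguet \cite{Bu} and Chandgotia and Meyerovitch \cite{CM} in general. Sun observed in \cite{Sunint} that the approximate product property does not imply universality.

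We show that it does imply universality up to a change of time. In fact a weaker condition suffices. The \emph{loose product property} (Definition \ref{deflpp}) asks only that concatenations of orbit segments be close to orbits in the edit distance. Its version without insertions and deletions is called the \emph{mean product property}.

Two ergodic systems are \emph{Kakutani equivalent} if they induce isomorphic maps on some sets of positive measure. They are \emph{evenly} Kakutani equivalent if these sets can be chosen with equal measures, in which case the entropies agree by Abramov's formula. The \emph{measure center} of $(X,f)$ is the closure of the union of the supports of its invariant measures.

\begin{theorem}\label{thmuniv}
Suppose that $(X,f)$ has the loose product property. Let $T$ be an ergodic automorphism of a non-atomic standard probability space, and assume that $h(T)<h(f)$ or $h(f)=\infty$. Then there is an ergodic measure $\mu\in\cm(X,f)$ such that
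\begin{enumerate}
\item the natural extension of $(X,\mu,f)$ is evenly Kakutani equivalent to $T$;
\item the support of $\mu$ is the measure center.
\end{enumerate}
Such measures are dense in $\cm^{h(T)}(X,f)$. If $(X,f)$ has the mean product property, the same holds with ``isomorphic'' in place of ``evenly Kakutani equivalent''.
\end{theorem}

In zero entropy we obtain a complete characterization. An ergodic system is \emph{loosely Kronecker} if it is Kakutani equivalent to an ergodic rotation of a compact abelian group, possibly a finite one.

\begin{theorem}\label{thmzero}
For any system $(X,f)$ the following are equivalent:
\begin{enumerate}
\item $(X,f)$ has the loose product property and $h(f)=0$.
\item $(X,f)$ has the loose product property and is uniquely ergodic.
\item $(X,f)$ is uniquely ergodic and its invariant measure is loosely Kronecker.
\end{enumerate}
\end{theorem}

Thus, under the loose product property and in particular under the approximate product property, Theorem \ref{thmsun}(1) sharpens to
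$$\begin{cases}
h(f)=0\implies \text{$\cm(X,f)$ is a single loosely Kronecker measure};\\
h(f)>0\implies \text{every aperiodic even Kakutani class of entropy $<h(f)$ occurs}.
\end{cases}$$
The extra hypothesis in Theorem \ref{thmsun}(2) can also be dropped.

\begin{corollary}\label{corent}
Suppose that $(X,f)$ has the loose product property. For each $\alpha\in[0,h(f))$, the set $\cm_e(X,f,\alpha)$ is a nonempty dense $G_\delta$ subset of $\cm^\alpha(X,f)$ in the relative topology.
\end{corollary}

To our knowledge these results are new already for the approximate product property, and the isomorphism statement is new for almost specification and for average shadowing. Theorem \ref{thmuniv} is sharp in two respects. There is no $T$ for which the approximate product property and the entropy hypothesis guarantee an isomorphic copy (Example \ref{exrot}). The conclusion can also fail when $h(T)=h(f)<\infty$ (Example \ref{exend}). We do not obtain the almost Borel embeddings of \cite{Bu,CM}, or the uniquely ergodic supports constructed in \cite{HLTYZ} for certain expansive and symbolic systems.

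Several of our tools come from earlier work. The edit distance is a version of the $\bar f$ metric of Feldman \cite{Fe} and Katok \cite{Ka}, which Kwietniak and {\L}\k{a}cka \cite{KL} adapted to metric spaces. The mean product property is a finite form of average shadowing \cite{Bl} and of $\bar d$-shadowing \cite{KKK}. The loose product property is related to the edit approachability of \cite{CTY}. Theorem \ref{thmzero} relies on a theorem of Garc\'ia-Ramos and Kwietniak \cite{GK}.

Theorem \ref{thmuniv} is proved by successive coding on Rokhlin towers, in the tradition of \cite{Kr,QS,Bu,CM}. At each stage we overwrite a part of each column by a random check word, an idea taken from Cover's proof of the Slepian--Wolf theorem \cite{Co}. We then use the tracing property to return to true orbits. This shifts the letters in a way we cannot control, so a decoder can recover the name of a column but not the exact position in it. We let the decoder choose an alignment of its own, and then alter the automorphism so that this alignment is the correct one. The alteration keeps an induced map fixed, as is usual in the theory of Kakutani equivalence \cite{Ka,ORW}.

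\section{Definitions and Basic Properties}

A \emph{system} $(X,f)$ is a continuous map $f$ of a compact metric space $(X,d)$. We scale $d$ so that $X$ has diameter at most $1$. Let $\cL$ be the set of $1$-Lipschitz functions $X\to[0,1]$. The weak-$*$ topology is given by the metric
$$D(\mu,\nu):=\sup_{\psi\in\cL}\left(\int\psi\,d\nu-\int\psi\,d\mu\right).$$
Intervals of indices consist of integers. For a finite partition $Q$, we write $Q(y)$ for the atom containing $y$. The \emph{$Q$-name of length $n$} of a point lists the atoms visited in its first $n$ steps. The measure of a name is the measure of the set of points having it. We use freely the Rokhlin lemma, the Shannon--McMillan--Breiman (SMB) theorem, and the basic facts on entropy in \cite{Wa}.

\subsection{Words}
A \emph{word} is a finite sequence $u=u_0\cdots u_{n-1}$ of points of $X$. Its length is $|u|=n$, its restriction to an interval $I$ is $u_I$, and its \emph{empirical measure} is $\frac1n\sum_i\delta_{u_i}$. A \emph{seam} of $u$ is an index $i<n-1$ with $u_{i+1}\ne f(u_i)$. The words without seams are the \emph{orbit words}
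$$[x]_n:=x\,f(x)\cdots f^{n-1}(x).$$

A \emph{matching} between words $u$ and $v$ is an increasing bijection $\pi$ from a set of positions of $u$ onto a set of positions of $v$. We view it as a set of pairs. Its \emph{cost} is
$$(|u|-|\pi|)+(|v|-|\pi|)+\sum_{(i,j)\in\pi}d(u_i,v_j).$$
The \emph{edit distance} $\ed(u,v)$ is the least cost of a matching. Composing matchings shows that $\ed$ is a metric, and it is continuous on each $X^n\times X^{n'}$. Clearly
$$\ed(u,v)\ge\bigl||u|-|v|\bigr|\quad\text{and}\quad \ed(uu',vv')\le\ed(u,v)+\ed(u',v').$$
When $|u|=|v|$ we also put $\hd(u,v):=\sum_id(u_i,v_i)\ge\ed(u,v)$.

\begin{lemma}\label{lemed}
\begin{enumerate}[(i)]
\item Two subwords of one word, whose left endpoints differ by $s$ and whose right endpoints differ by $t$, are at edit distance at most $s+t$.
\item If $|u|=|v|$, then $\ed(u_I,v_I)\le2\ed(u,v)$ for each interval $I$.
\item Given words $u^1,\dots,u^L,v$, we can write $v=v^1\cdots v^L$, with empty words allowed, so that $\sum_j\ed(u^j,v^j)\le\ed(u^1\cdots u^L,v)$.
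\end{enumerate}
\end{lemma}

\begin{proof}
For (i), match the common positions. For (iii), take a cheapest matching and cut $v$ so that the partners of the letters of $u^j$ lie in $v^j$.

For (ii), a cheapest matching leaves the same number $k\le\frac12\ed(u,v)$ of positions unmatched in each word. So $|i-j|\le k$ for all its pairs $(i,j)$. By monotonicity, at most $k$ pairs cross each end of $I$. Hence the restriction to $I\times I$ costs at most $\ed(u,v)+2k$.
\end{proof}

\begin{lemma}\label{lemcount}
For $q\ge1$ and $\eta>0$ there is $\gamma=\gamma(q,\eta)\in(0,\frac12)$ such that, for large $n$, each of the following families of strings of length $n$ over $q$ symbols has at most $e^{\eta n}$ members:
\begin{enumerate}[(a)]
\item the strings sharing a subsequence of length at least $(1-\gamma)n$ with a given string of length $n$;
\item the strings $p$ such that, for some $1\le s\le\gamma n$, we have $p_{i+s}\ne p_i$ for at most $\gamma n$ indices $i$.
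\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lfloor\gamma n\rfloor$. Both families have at most $n\binom nk^2q^{2k}$ members. The exponential growth rate of this bound tends to $0$ with $\gamma$.
\end{proof}

\subsection{Product properties}

\begin{definition}\label{deflpp}
The system $(X,f)$ has the \emph{loose product property} if for each $\ep>0$ there is $n\ge1$ such that, for all $L\ge1$ and $x_1,\dots,x_L\in X$, some $z\in X$ satisfies
$$\ed\bigl([x_1]_n\cdots[x_L]_n,\,[z]_{Ln}\bigr)\le\ep Ln.$$
It has the \emph{mean product property} if this holds with $\hd$ in place of $\ed$.
\end{definition}

We say ``in the mean case'' when we assume the second, stronger property.

The \emph{approximate product property} \cite{PfSu,Sun} can be stated as follows. For each $\delta>0$, all large $n$, and each sequence $(x_k)$ in $X$, there are $z\in X$ and times $0=s_1<s_2<\cdots$ such that, for every $k$, we have $n\le s_{k+1}-s_k\le(1+\delta)n$ and
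$$\bigl|\{j\in[0,n):d(f^{s_k+j}(z),f^j(x_k))>\delta\}\bigr|\le\delta n.$$

\begin{proposition}
The approximate product property implies the loose product property.
\end{proposition}

\begin{proof}
Match $[x_k]_n$ with the positions $[s_k,s_k+n)$ of $[z]_{s_L+n}$. This costs at most $3\delta Ln$. Truncating to $[z]_{Ln}$ costs at most $\delta Ln$ more.
\end{proof}

\begin{lemma}\label{lemseam}
Assume the loose product property. For each $\ep\in(0,1)$ there is $\theta>0$ such that every word of length $N\ge1/\theta$ with at most $\theta N$ seams is at edit distance less than $\ep N$ from an orbit word of length $N$. In the mean case this holds for $\hd$.
\end{lemma}

\begin{proof}
Take $n$ from Definition \ref{deflpp} for $\ep/4$ and put $\theta=\ep/(4n)$. Cut the word into blocks of length $n$ and a remainder shorter than $n$. Replace each block containing a seam by an orbit word. Trace the resulting concatenation by an orbit, and continue that orbit over the remainder. Each of these three operations costs at most $\ep N/4$.
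\end{proof}

\subsection{Automorphisms with a common induced map}
Fix a non-atomic standard probability space $(Y,m)$, in which null sets are ignored. Let $\cE$ be the set of its ergodic automorphisms. For $S\in\cE$ and $m(A)>0$, let $S_A$ be the first return map to $A$. Put
$$\kappa(S,S'):=\inf\{m(Y\setminus A):S_A=S'_A\},$$
with value $1$ if there is no such $A$. The identity $S_A=S'_A$ says that the two orbits of a point of $A$ visit the same points of $A$ in the same order. It passes to subsets of $A$, so $\kappa$ satisfies the triangle inequality. If $\kappa(S,S')<1$, then $S$ and $S'$ are evenly Kakutani equivalent and $h(S)=h(S')$.

\begin{lemma}\label{lemkappa}
\begin{enumerate}[(i)]
\item If $S_k\in\cE$ and $\sum_k\kappa(S_k,S_{k+1})<\infty$, then there is $S\in\cE$ with $\kappa(S_k,S)\to0$. Moreover, for a.e.\ $y$ and each $i\in\ZZ$, we have $S_k^iy=S^iy$ for all large $k$.
\item If $Q$ has at most $q$ atoms and $\kappa(S,S')<\gamma(q,\eta/2)$, then $h(S,Q)\le h(S',Q)+\eta$.
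\end{enumerate}
\end{lemma}

\begin{proof}
(i) After discarding finitely many terms, choose sets $A_k$ on which $S_k$ and $S_{k+1}$ induce the same map, with $\sum_km(Y\setminus A_k)<1$. If $y$, $S_ky$ and $S_{k+1}y$ lie in $A_k$, then $S_ky=S_{k+1}y$. So $m(S_k\ne S_{k+1})\le3m(Y\setminus A_k)$, and likewise for the inverses. By the Borel--Cantelli lemma, $S_k^{\pm1}y$ are eventually constant for a.e.\ $y$. The limits define an automorphism $S$ and its inverse, and every finite piece of orbit stabilizes.

Let $A_k'=\bigcap_{j\ge k}A_j$. All $S_j$ with $j\ge k$ induce the same ergodic map on $A_k'$, and hence so does $S$. Since the sets $A_k'$ increase to $Y$, the map $S$ is ergodic and $\kappa(S_k,S)\to0$.

(ii) Let $\gamma=\gamma(q,\eta/2)$ and take $A$ with $S_A=S'_A$ and $m(A)>1-\gamma$. Consider the points $y\in A$ for which both orbits spend at least $(1-\gamma)n$ of their first $n$ steps in $A$, and whose $S'$-name has measure at least $e^{-n(h(S',Q)+\eta/2)}$. Their measure tends to $m(A)$. The two names of such a point share a subsequence of length at least $(1-\gamma)n$. By Lemma \ref{lemcount}(a), these points have at most $e^{n(h(S',Q)+\eta)}$ names under $S$. The SMB theorem for $S$ gives the claim.
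\end{proof}

\begin{definition}
A \emph{labeling} is a pair $(S,\xi)$ with $S\in\cE$ and $\xi:Y\to X$ measurable. Its \emph{seam measure} is $m(\xi\circ S\ne f\circ\xi)$. A \emph{model} is a labeling of seam measure zero. The \emph{distance} between labelings $(S,\xi)$ and $(S',\xi')$ is $\kappa(S,S')+\int d(\xi,\xi')\,dm$.
\end{definition}

For a labeling $(S,\xi)$ put $\hat\xi(y):=(\xi(S^iy))_{i\in\ZZ}$. We give $X^\ZZ$ the metric $\hat d(u,v):=\sup_i2^{-|i|}d(u_i,v_i)$. If $(S,\xi)$ is a model, then $\mu=\xi_*m$ is ergodic for $f$, and $\hat\xi$ is a factor map from $S$ onto the natural extension of $(X,\mu,f)$. Our goal is a model in which $\hat\xi$ is injective and $\kappa(T,S)$ is small.

\section{Proof of Theorem \ref{thmuniv}}

Throughout this section $(X,f)$ has the loose product property.

\subsection{Separated words}
Call a word $u$ of length $n$ \emph{$c$-aperiodic} if
$$\sum_{i<n-s}d(u_i,u_{i+s})\ge cn\quad\text{for all }1\le s\le cn.$$
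This notion is needed only in the mean case.

\begin{lemma}\label{lemnames}
Let $\mu$ be ergodic, let $P$ be a finite Borel partition of $X$ whose atoms have $\mu$-null boundaries, and let $\eta>0$. There are $c\in(0,1)$ and Borel sets $X_n$ with $\mu(X_n)\to1$ such that, for large $n$, each of the following sets has at most $e^{\eta n}$ $P$-names of length $n$:
\begin{enumerate}[(a)]
\item $\{x\in X_n:\ed([x]_n,v)<cn\}$, for any $v\in X^n$;
\item $\{x\in X_n:[x]_n\text{ is not $c$-aperiodic}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(|P|,\eta)$. Choose $\tau\in(0,1)$ so that $U=\{x:d(x,X\setminus P(x))<\tau\}$ has measure less than $\gamma/2$. Let $X_n$ consist of the points that visit $U$ at most $\gamma n/2$ times in their first $n$ steps. Put $c=\gamma\tau/2$.

In case (a), at most $cn/\tau=\gamma n/2$ letters of $[x]_n$ are unmatched or matched at distance at least $\tau$. Every other letter outside $U$ lies in the same atom as its partner. So Lemma \ref{lemcount}(a) applies. In case (b) there is $1\le s\le cn$ such that $d(f^ix,f^{i+s}x)\ge\tau$ for at most $\gamma n/2$ indices $i<n-s$. So Lemma \ref{lemcount}(b) applies.
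\end{proof}

\begin{lemma}\label{lemwords}
Let $\nu\in\cm(X,f)$, $0<R<h_\nu(f)$ and $\ep>0$. There are $c_0\in(0,1)$, $K\ge1$ and, for all large $n$, finite sets $E_n\subset X^n$ with the following properties. We have $|E_n|\ge e^{Rn}$, and distinct words of $E_n$ are at edit distance at least $c_0n$. Each word of $E_n$ has at most $K$ seams, is $c_0$-aperiodic, and has empirical measure within $\ep$ of $\nu$.
\end{lemma}

\begin{proof}
The entropy of $\nu$ is the integral of the entropies of its ergodic components. Sampling components independently and applying the law of large numbers, we find ergodic $\nu_1,\dots,\nu_K$ whose average is within $\ep/3$ of $\nu$ and whose average entropy exceeds $R$. Choose numbers $R_i$ with average greater than $R$, such that $R_i=0$ if $h_{\nu_i}(f)=0$ and $0<R_i<h_{\nu_i}(f)$ otherwise.

Suppose that $R_i>0$. Take $P$ with $\nu_i$-null boundaries and $\eta>0$ such that $h_{\nu_i}(f,P)>R_i+2\eta$, and apply Lemma \ref{lemnames}. Let $X_n'$ consist of the $x\in X_n$ whose name has measure at most $e^{-(R_i+2\eta)n}$, and for which $[x]_n$ is $c$-aperiodic with empirical measure within $\ep/3$ of $\nu_i$. The SMB theorem, the ergodic theorem and Lemma \ref{lemnames}(b) give $\nu_i(X_n')\to1$. By Lemma \ref{lemnames}(a), for every $v\in X^n$,
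$$\nu_i\{x\in X_n':\ed([x]_n,v)<cn\}\le e^{-(R_i+\eta)n}.$$
So for large $n$ we can greedily pick at least $e^{R_in}$ points of $X_n'$ whose orbit words are pairwise at least $cn$ apart. If $R_i=0$, pick a single orbit word with empirical measure within $\ep/3$ of $\nu_i$.

To form $E_n$, concatenate one word of length $\lfloor n/K\rfloor$ from each of these $K$ families, and continue the last orbit up to total length $n$. Let $c_0$ be the least of the constants $c$, divided by $3K$. Separation follows from Lemma \ref{lemed}(ii). Aperiodicity is inherited from any piece with $R_i>0$. The other properties are immediate for large $n$.
\end{proof}

\subsection{Removing seams}

\begin{proposition}\label{propclose}
For each $\delta\in(0,1)$ there is $\lambda>0$ such that every labeling of seam measure less than $\lambda$ is at distance less than $\delta$ from a model. In the mean case the model has the same automorphism.
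\end{proposition}

\begin{proof}
Given $\ep\in(0,1)$, take $\theta$ from Lemma \ref{lemseam} and put $\lambda(\ep)=\ep\theta$. We claim that a labeling $(S,\xi)$ of seam measure less than $\lambda(\ep)$ is within $2\ep$ of labelings of arbitrarily small seam measure.

Take a Rokhlin tower for $S$ with base $B$, height $N\ge1/\theta$ and measure greater than $1-1/N$. For $y\in B$ let $u(y)=(\xi(S^iy))_{0\le i<N}$. The set $B'$ of $y\in B$ for which $u(y)$ has more than $\theta N$ seams satisfies $Nm(B')<\ep$.

For $y\in B\setminus B'$, choose an orbit word $z(y)$ of length $N$ and a matching from $u(y)$ to $z(y)$ of cost less than $\ep N$. The initial point of $z(y)$ may be taken from a countable dense set, so the choice can be made measurably. For $y\in B'$, use a fixed orbit word and the identity matching. Extend each matching to a permutation $\pi_y$ of $[0,N)$ by a fixed rule, and define
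$$\phi(S^iy)=S^{\pi_y(i)}y,\qquad\zeta(S^iy)=z(y)_i\qquad(y\in B,\ 0\le i<N).$$
Off the tower let $\phi$ be the identity and $\zeta=\xi$.

The labeling $(\phi^{-1}S\phi,\zeta\circ\phi)$ has the same seam measure as $(S,\zeta)$, which is at most $2/N$. Let $A$ consist of the matched points and the points off the tower. The map $\phi$ preserves the order of the points of $A$ along $S$-orbits, so $(\phi^{-1}S\phi)_A=S_A$. Each unmatched position of $u(y)$ accounts for $2$ in the cost, which covers its contributions to both terms of the distance. Hence the distance to $(S,\xi)$ is at most the integral of the cost over $B$, which is less than $2\ep$. This proves the claim. In the mean case all matchings are identities, so $S$ is unchanged.

Now put $\ep_k=2^{-k-2}\delta$ and $\lambda=\lambda(\ep_1)$. Starting from the given labeling $(S_1,\xi_1)$, the claim yields labelings $(S_k,\xi_k)$ of seam measure less than $\lambda(\ep_k)$, with seam measures tending to $0$ and consecutive distances at most $2\ep_k$. Then $\xi_k$ converges a.e., and $S_k$ converges as in Lemma \ref{lemkappa}(i). By continuity of $f$ the limit is a model, and it is within $\delta/2$ of $(S_1,\xi_1)$.
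\end{proof}

\subsection{The coding step}

\begin{proposition}\label{propcode}
Let $(S,\xi)$ be a model, $\mu=\xi_*m$, $\nu\in\cm(X,f)$ and $\rho\in(0,1)$. Suppose that
\begin{equation}\label{eqroom}
h_\nu(f)=\infty\quad\text{or}\quad h(S)<(1-\rho)h_\mu(f)+\rho h_\nu(f).
\end{equation}
Then for each finite partition $Q$ of $Y$ and each $\ep\in(0,1)$ there is a model $(S',\xi')$ such that:
\begin{enumerate}
\item $\kappa(S,S')<\ep$, and $S'=S$ in the mean case;
\item $m\{y:\hat d(\hat\xi(y),\hat\xi'(y))>\ep\}<\rho+\ep$;
\item $\int\psi\circ\xi'\,dm>\rho\int\psi\,d\nu-\ep$ for all $\psi\in\cL$;
\item some Borel map $\Psi:X^\ZZ\to Q$ satisfies $m\{y:\Psi(\hat\xi'(y))\ne Q(y)\}<\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L$ with $2^{-L}<\ep$ and put $\ep'=\ep^2/(40(2L+1))$. Refining $Q$, we may assume that $\xi$ maps each atom of $Q$ to a set of diameter at most $\ep'$.

We can choose a finite partition $P$ of $X$ with $\mu$-null boundaries, a number $R\in(0,h_\nu(f))$ and $\eta>0$ such that, with $P'=\xi^{-1}P$,
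\begin{equation}\label{eqrate}
a:=(1-\rho)\bigl(h(S,Q\vee P')-h(S,P')\bigr)+\rho h(S,Q)<\rho R-5\eta.
\end{equation}
Indeed, if $h_\nu(f)=\infty$, take $P$ trivial and $R$ large. Otherwise use \eqref{eqroom} and the bound $a\le h(S)-(1-\rho)h_\mu(f,P)$.

Take $c_0,K,E_n$ from Lemma \ref{lemwords} for $(\nu,R,\ep')$. Take $c_1,X_n$ from Lemma \ref{lemnames} for $(\mu,P,\eta)$. Put
$$c=\tfrac13\min\{c_0\rho,c_1(1-\rho)\},\qquad\beta=\tfrac1{10}\min\{c,\ep'\},\qquad\delta=(c_0\beta/20)^2.$$
These constants are now fixed. Let $n$ be large, and let $o(1)$ refer to $n\to\infty$. Put $r=\lceil\rho n\rceil$, $\ell=n-r$ and $b=\lceil\beta n\rceil$. Then
\begin{equation}\label{eqsizes}
b\le\min\{\ell,c_0r\},\qquad4b<\min\{cn/2,\ep'n\},\qquad4\sqrt\delta\,n<c_0b/4.
\end{equation}

\medskip\noindent\textbf{Step 1. Codewords.}
Let $w(y)$ be the $Q$-name of length $n$ of $y$ under $S$. Let $G$ be the set of $y$ such that $\xi(y)\in X_\ell$ and
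\begin{itemize}
\item the $P'$-name of length $\ell$ of $y$ has measure at most $e^{-\ell(h(S,P')-\eta)}$;
\item its $(Q\vee P')$-name of length $\ell$ has measure at least $e^{-\ell(h(S,Q\vee P')+\eta)}$;
\item the $Q$-name of length $r$ of $S^\ell y$ has measure at least $e^{-r(h(S,Q)+\eta)}$.
\end{itemize}
Then $m(G)=1-o(1)$. For $y\in G$ consider the list
$$W(y)=\bigl\{w(y'):y'\in G,\ \ed([\xi(y')]_\ell,[\xi(y)]_\ell)<c_1\ell\bigr\}.$$
It depends measurably on $y$, because membership of a given name is an open condition on $\xi(y)$. Count first the $P'$-names of the points $y'$, then their $(Q\vee P')$-names, and then the last $r$ symbols of $w(y')$. This gives
$$|W(y)|\le e^{\eta\ell}\,e^{\ell(h(S,Q\vee P')-h(S,P')+2\eta)}\,e^{r(h(S,Q)+\eta)}\le e^{n(a+4\eta)}.$$

Choose a map $F:Q^n\to E_r$ uniformly at random. For fixed $y\in G$, the probability that $F(w')=F(w(y))$ for some $w'\in W(y)\setminus\{w(y)\}$ is at most $e^{n(a+4\eta)-Rr}$. By \eqref{eqrate} this is at most $e^{-\eta n}$. By Fubini's theorem we can fix $F$ so that the set $G'$ of $y\in G$ with no such collision has measure $1-o(1)$.

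For $y\in Y$ define the \emph{codeword}
$$C(y):=[\xi(y)]_\ell\,F(w(y))\in X^n.$$
Suppose that $y,y'\in G'$ and $w(y)\ne w(y')$. Then either the first parts of their codewords are at least $c_1\ell$ apart, or the second parts are distinct words of $E_r$. By Lemma \ref{lemed}(ii), $\ed(C(y),C(y'))\ge cn$. Hence the open sets
$$O_w:=\bigl\{V\in X^n:\ed(V,C(y))<cn/2\text{ for some }y\in G'\text{ with }w(y)=w\bigr\}$$
are pairwise disjoint. By the choice of $Q$, two codewords with the same name are within $\ep'$ of each other in every position.

\medskip\noindent\textbf{Step 2. Writing the codewords and a marker.}
Take a Rokhlin tower for $S$ with base $B$, height $n$ and measure greater than $1-1/n$. Replacing $B$ by a suitable $S^jB$ with $0\le j<n$, we may assume that $nm(B\setminus G')\le m(Y\setminus G')$. Put $\zeta(S^iy)=C(y)_i$ for $y\in B$ and $0\le i<n$, and $\zeta=\xi$ off the tower. Thus $\zeta$ differs from $\xi$ only on the top $r$ levels.

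The sets
$$Z_M=\bigl\{y:\ed\bigl((\zeta(S^iy))_{0\le i<b},M\bigr)<c_0b/2\bigr\},\qquad M\in E_b,$$
are pairwise disjoint. So we can fix $M\in E_b$, the \emph{marker}, with $m(Z_M)\le e^{-Rb}$. Define $\zeta^\circ(S^iy)=M_i$ for $y\in B$ and $0\le i<b$, and $\zeta^\circ=\zeta$ elsewhere.

The labeling $(S,\zeta^\circ)$ has seam measure at most $(2K+4)/n$. For large $n$, Proposition \ref{propclose} gives a model $(\tilde S,\tilde\xi)$ and a set $A$ with $\tilde S_A=S_A$ such that
$$g:=1_{Y\setminus A}+d(\tilde\xi,\zeta^\circ)\quad\text{satisfies}\quad\int g\,dm<\delta.$$
In the mean case $\tilde S=S$ and $A=Y$. Put
$$u(y)=(\zeta^\circ(S^iy))_{i\in\ZZ},\qquad v(y)=(\tilde\xi(\tilde S^iy))_{i\in\ZZ},$$
$$\Gamma(y)=\sum_{|i|\le3n}\bigl(g(S^iy)+g(\tilde S^iy)\bigr).$$

For $y\in A$, match $i,j\in[-3n,3n]$ whenever $S^iy=\tilde S^jy\in A$. On either side of $0$, if the two orbit pieces have $p$ and $p'$ points outside $A$, then $2\max\{p,p'\}$ positions remain unmatched in total. So this matching between $u(y)_{[-3n,3n]}$ and $v(y)_{[-3n,3n]}$ costs at most $2\Gamma(y)$. By Lemma \ref{lemed}(ii),
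\begin{equation}\label{eqwindow}
\ed(u(y)_I,v(y)_I)\le4\Gamma(y)\quad\text{for all $y\in A$ and intervals }I\subset[-3n,3n].
\end{equation}

Call $y\in A$ \emph{regular} if
\begin{itemize}
\item $y=S^ky_0$ for some $y_0\in B\cap G'$ and $0\le k\le n-b$;
\item $S^iy\notin Z_M$ for $|i|\le3n$;
\item $\Gamma(y)\le\sqrt\delta\,n$.
\end{itemize}
Since $\int\Gamma\,dm\le14\delta n$, the other points have measure at most
$$\delta+\beta+7ne^{-Rb}+14\sqrt\delta+o(1)<\ep'.$$

\medskip\noindent\textbf{Step 3. Reading the name.}
For $v\in X^\ZZ$, call $t\in\ZZ$ a \emph{hit} if $\ed(v_{[t,t+b)},M)<c_0b/4$. Call a hit a \emph{start} if none of the preceding $\lfloor n/2\rfloor$ integers is a hit. These notions are Borel and commute with the shift. Distinct starts are more than $n/2$ apart.

Let $y=S^ky_0$ be regular, and write $u=u(y)$ and $v=v(y)$. By \eqref{eqsizes} and \eqref{eqwindow}, $-k$ is a hit of $v$. Conversely, let $t\in[-k-n+b,0]$ be a hit. Then $\ed(u_{[t,t+b)},M)<c_0b/2$. As $S^ty\notin Z_M$, this window meets one of the inserted markers. That is, $|t-t'|<b$ for some $t'$ with $S^{t'}y\in B$. Every such $t'$ other than $-k$ satisfies $t'\le-k-n$ or $t'\ge n-k\ge b$. Therefore $t'=-k$.

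So all hits in $[-k-n+b,0]$ lie in $(-k-b,-k+b)$. Since $2b<n/2$, the first of them is a start and the others are not. Hence the last start $t(y)\le0$ of $v$ satisfies
\begin{equation}\label{eqstart}
-n\le-k-b<t(y)\le-k.
\end{equation}
Let $V(y)=v_{[t(y),t(y)+n)}$. The word $u_{[-k,-k+n)}$ differs from $C(y_0)$ in at most $b$ letters. So \eqref{eqwindow}, \eqref{eqstart} and Lemma \ref{lemed}(i) give
\begin{equation}\label{eqread}
\ed(V(y),C(y_0))\le4\sqrt\delta\,n+2b+b<4b<cn/2.
\end{equation}
Thus $w(y_0)$ is the unique name $w$ with $V(y)\in O_w$. On regular points, $t(y)$, $V(y)$ and $w(y_0)$ are therefore Borel functions of $v(y)$.

\medskip\noindent\textbf{Step 4. Reading the position in the mean case.}
Here we take $(S',\xi')=(S,\tilde\xi)$. Let $y=S^ky_0$ be regular and put $z=F(w(y_0))$. Consider the integers $t\in[t(y),t(y)+b)$ such that
$$\hd\bigl(v(y)_{[t+\ell,t+n)},z\bigr)\le\sqrt\delta\,n.$$
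One of them is $-k$. If two of them differed by $s$, where $1\le s<b\le c_0r$, we would get
$$\sum_{i<r-s}d(z_i,z_{i+s})\le2\sqrt\delta\,n<c_0r.$$
This is impossible because $z$ is $c_0$-aperiodic. So $k$, and with it $Q(y)=w(y_0)_k$, is a Borel function of $v(y)=\hat\xi'(y)$ on regular points. This proves (4) in the mean case. Also $\int d(\xi',\zeta)\,dm\le\delta+b/n<\ep'$.

\medskip\noindent\textbf{Step 5. Realigning in the general case.}
For each name $w$ occurring on $G'$, fix one codeword $C_w$ with that name. Call $V\in O_w$ \emph{legible} if $\ed(V,C_w)\le2\ep'n$. For such $V$, let $\pi(V)$ be the first cheapest matching from $V$ to $C_w$ in a fixed enumeration of all matchings. It is a Borel function of $V$. Put $p_j(V)=d(V_j,(C_w)_i)$ if $(j,i)\in\pi(V)$, and $p_j(V)=1$ if $j$ is unmatched. For words that are not legible put $p_j=0$. In all cases $\sum_{j<n}p_j(V)\le2\ep'n$.

For regular $y$, the word $V(y)$ is legible by \eqref{eqread} and \eqref{eqsizes}. Put $j(y)=-t(y)\in[0,n)$ and $p(y)=p_{j(y)}(V(y))$. Let $\tilde B$ be the set of $y\in Y$ for which $0$ is a start of $v(y)$. Then $m(\tilde B)\le2/n$, and $\tilde S^{-j(y)}y\in\tilde B$ for regular $y$. By $\tilde S$-invariance of $m$,
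\begin{equation}\label{eqpenalty}
\int_{\{y\text{ regular}\}}p\,dm\le\int_{\tilde B}\sum_{j<n}p_j\bigl(v(y)_{[0,n)}\bigr)\,dm(y)\le4\ep'.
\end{equation}
Let $Y_1$ be the set of regular $y$ for which $\pi(V(y))$ matches $j(y)$ with some position $i(y)$. By \eqref{eqpenalty}, $m(Y\setminus Y_1)\le5\ep'$. For $y=S^ky_0\in Y_1$ define
$$\phi(y):=S^{i(y)}y_0.$$

We claim that $\phi$ is strictly increasing along $S$-orbits. As $\phi$ keeps each point in its column, it suffices to consider $y=S^ky_0$ and $y'=S^sy$ in $Y_1$ and in the same column, with $s>0$. Both lie in $A$, so $y'=\tilde S^{s'}y$ for some $s'>0$. The two orbits visit the same points of $A$ between $y$ and $y'$. Each has at most $\Gamma(y)<n$ points outside $A$ in its first $3n$ steps. Hence $|s-s'|\le\Gamma(y)\le\sqrt\delta\,n$.

Both $t(y)$ and $s'+t(y')$ are starts of $v(y)$. By \eqref{eqstart}, applied to $y$ and to $y'$, they differ by less than $b+\sqrt\delta\,n<n/2$. So they are equal. Therefore $V(y')=V(y)$ and $j(y')=j(y)+s'$. Since $\pi(V(y))$ is increasing, $i(y')>i(y)$. The claim is proved.

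Thus $\phi$ is injective and is piecewise a power of $S$, so it preserves measure. With $Y_2=\phi(Y_1)$, the claim gives $\phi S_{Y_1}\phi^{-1}=S_{Y_2}$. Extend $\phi$ arbitrarily to an automorphism of $(Y,m)$ and put
$$S'=\phi\tilde S\phi^{-1},\qquad\xi'=\tilde\xi\circ\phi^{-1}.$$
This is a model. Since $Y_1\subset A$, we have $\tilde S_{Y_1}=S_{Y_1}$, and hence $S'_{Y_2}=S_{Y_2}$.

For $y\in Y_1$ we have $\hat\xi'(\phi y)=v(y)$. Moreover $Q(\phi y)=w(y_0)_{i(y)}$ is a Borel function of $v(y)$. This proves (4). We also have
$$d(\xi'(\phi y),\zeta(\phi y))=d(\tilde\xi(y),C(y_0)_{i(y)})\le p(y)+\ep',$$
so $\int d(\xi',\zeta)\,dm\le10\ep'$ by \eqref{eqpenalty}.

\medskip\noindent\textbf{Step 6. The remaining estimates.}
In both cases, with $Y_2=Y$ in the mean case, we have
$$S'_{Y_2}=S_{Y_2},\qquad m(Y\setminus Y_2)\le5\ep',\qquad\int d(\xi',\zeta)\,dm\le10\ep'.$$
This gives (1).

For (2), suppose that for all $|i|\le L$ the following hold: the points $S^iy$ and $(S')^iy$ lie in $Y_2$; the point $S^iy$ is not in the top $r$ levels of the tower; and $d(\xi',\zeta)(S^iy)\le\ep$. Then $(S')^iy=S^iy$ for $|i|\le L$, and $\hat d(\hat\xi(y),\hat\xi'(y))\le\ep$. These conditions fail on a set of measure at most
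$$10(2L+1)\ep'+\frac{r+2L}n+\frac{10(2L+1)\ep'}\ep\le\rho+\frac\ep2+o(1).$$

For (3), the top $r$ levels have measure at least $\rho-1/n$, and along them $\zeta$ spells words of $E_r$. Hence $\int\psi\circ\zeta\,dm\ge\rho\int\psi\,d\nu-\ep'-1/n$ for $\psi\in\cL$. Passing from $\zeta$ to $\xi'$ loses at most $10\ep'$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thmuniv}]
We regard $T$ as an element of $\cE$. There is an invariant measure $\nu$ with
\begin{equation}\label{eqnu}
h_\nu(f)>h(T)\quad\text{or}\quad h_\nu(f)=\infty.
\end{equation}
This follows from the variational principle; if $h(f)=\infty$, take $\sum_{k\ge1}2^{-k}\nu_k$ with $h_{\nu_k}(f)\ge4^k$. There is also an invariant measure whose support is the measure center. Since entropy is affine, the measures satisfying \eqref{eqnu} whose support is the measure center form a nonempty dense subset of $\cm^{h(T)}(X,f)$. Fix such a $\nu$ and $\ep\in(0,\frac12)$. It suffices to construct $\mu$ as in the theorem with $D(\mu,\nu)<2\ep$.

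Choose $\psi_1,\psi_2,\ldots\in\cL$ with $\int\psi_k\,d\nu>0$ such that each open set meeting $\supp\nu$ contains some $\{\psi_k>0\}$. Choose $\rho_0\in(1-\ep,1)$, with $\rho_0h_\nu(f)>h(T)$ if $h_\nu(f)<\infty$. Put
$$\rho_1=\frac\ep4,\qquad\rho_{k+1}=\frac{\rho_k}{10}\int\psi_k\,d\nu\quad(k\ge1).$$
Label a tall Rokhlin tower for $T$, of measure close to $1$, by an orbit word. Proposition \ref{propclose} then gives a model $(S_0,\xi_0)$ with $\kappa(T,S_0)<\ep$.

We construct models $(S_k,\xi_k)$ with $h(S_k)=h(T)$ such that \eqref{eqroom} holds for $S_k$, $\mu_k=(\xi_k)_*m$, $\nu$ and $\rho_k$. This is true for $k=0$. The next model is obtained from Proposition \ref{propcode}, with a partition $Q_k$ and a number $\ep_k$ chosen as follows.

The partitions $Q_k$ increase and together separate the points of $Y$. If $h_\nu(f)<\infty$, pick $\eta_k>0$ with
$$(1-\rho_{k+1})(h(T)-3\eta_k)+\rho_{k+1}h_\nu(f)>h(T),$$
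and take $Q_k$ so fine that $h(S_k,Q_k)>h(T)-\eta_k$. For small enough $\ep_k$, Lemma \ref{lemkappa}(ii) gives $h(S_{k+1},Q_k)>h(T)-2\eta_k$. By (4) and Fano's inequality, for small enough $\ep_k$ the conditional entropy of $Q_k$ given $\Psi\circ\hat\xi_{k+1}$ is less than $\eta_k$. Then $h_{\mu_{k+1}}(f)>h(T)-3\eta_k$, so \eqref{eqroom} holds at the next stage. If $h_\nu(f)=\infty$, there is nothing to check.

Once stage $k$ is done, approximate the disjoint Borel sets $\Psi^{-1}(q)$, $q\in Q_k$, from inside by compact sets. By (4) we obtain $G_k\subset Y$ with $m(Y\setminus G_k)<2\ep_k$, and $\tau_k>0$, such that
\begin{equation}\label{eqsep}
y,y'\in G_k,\ Q_k(y)\ne Q_k(y')\implies\hat d\bigl(\hat\xi_{k+1}(y),\hat\xi_{k+1}(y')\bigr)\ge\tau_k.
\end{equation}
We also require that $\ep_k\le\rho_{k+1}$ and that $\ep_k\le4^{-k}\tau_j$ for all $j<k$.

By (1) and Lemma \ref{lemkappa}(i), $S_k$ converges to some $S\in\cE$ with $\kappa(T,S)<2\ep<1$. In the mean case $S=T$. By (2) and the Borel--Cantelli lemma, a.e.\ $y$ satisfies
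\begin{equation}\label{eqbc}
y\in G_k\quad\text{and}\quad\hat d\bigl(\hat\xi_k(y),\hat\xi_{k+1}(y)\bigr)\le\ep_k\qquad\text{for all large }k.
\end{equation}
So $\xi_k$ converges a.e.\ to a map $\xi$. Since finite pieces of orbits stabilize, $(S,\xi)$ is a model and $\hat\xi_k\to\hat\xi$ a.e.

By \eqref{eqbc}, for a.e.\ $y$ and large $k$,
$$\hat d\bigl(\hat\xi_{k+1}(y),\hat\xi(y)\bigr)\le\sum_{j>k}\ep_j\le\tau_k/3.$$
Two distinct points are separated by $Q_k$ for all large $k$. So \eqref{eqsep} shows that $\hat\xi$ is injective on a set of full measure. Hence $S$ is isomorphic to the natural extension of $\mu:=\xi_*m$.

For $k\ge1$, (2) gives $\int d(\xi_k,\xi_{k+1})\,dm\le\rho_k+2\ep_k\le2\rho_k$. Therefore $\int d(\xi_k,\xi)\,dm\le3\rho_k$. Together with (3), this yields
$$\int\psi\,d\mu\ge\rho_k\int\psi\,d\nu-4\rho_{k+1}\qquad(\psi\in\cL,\ k\ge0).$$
For $k=0$ we get $D(\mu,\nu)\le1-\rho_0+4\rho_1<2\ep$. For $k\ge1$ we get $\int\psi_k\,d\mu>0$. So $\supp\mu$ contains $\supp\nu$, and hence equals the measure center.
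\end{proof}

\begin{proof}[Proof of Corollary \ref{corent}]
Apply Theorem \ref{thmuniv} to an irrational rotation if $\alpha=0$, and to a Bernoulli shift of entropy $\alpha$ otherwise. This shows that $\cm_e(X,f,\alpha)$ is nonempty and dense in $\cm^\alpha(X,f)$.

The ergodic measures form a $G_\delta$ set, so it remains to check that $\{\mu:h_\mu(f)\le\alpha\}$ is $G_\delta$. Let $U_k$ be the interior of the set of $\mu$ such that $h_\mu(f,P)<\alpha+1/k$ for some finite partition $P$ of diameter less than $1/k$. If $h_\mu(f)\le\alpha$, choose such a $P$ with $\mu$-null boundaries. Then $\nu\mapsto h_\nu(f,P)$ is upper semi-continuous at $\mu$, so $\mu\in U_k$. Conversely, $\mu\in\bigcap_kU_k$ implies $h_\mu(f)\le\alpha$, since $h_\mu(f,P_k)\to h_\mu(f)$ whenever the diameters of $P_k$ tend to $0$ \cite[Theorem 8.3]{Wa}.
\end{proof}

\section{Proof of Theorem \ref{thmzero}}

We use the following result.

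\begin{theorem}[{\cite[Theorem 1.1(2)]{GK}}]\label{thmgk}
A system $(X,f)$ is uniquely ergodic with a loosely Kronecker invariant measure if and only if $\frac1n\ed([x]_n,[y]_n)\to0$ for all $x,y\in X$.
\end{theorem}

In \cite{GK} the condition is that the Feldman--Katok pseudometric vanishes. This means that $\bar f_{n,\delta}(x,y)\to0$ for every $\delta\in(0,1)$, where $\bar f_{n,\delta}$ is the least proportion of $[x]_n$ left unmatched by a matching with $[y]_n$ that pairs only letters closer than $\delta$. The two forms agree because
$$\delta\bar f_{n,\delta}(x,y)\le\tfrac1n\ed([x]_n,[y]_n)\le2\bar f_{n,\delta}(x,y)+\delta.$$
Put $\Delta_n:=\max_{x,y\in X}\ed([x]_n,[y]_n)$.

\subsection{From zero entropy to unique ergodicity}
The implication (1)$\Rightarrow$(3) follows from Theorem \ref{thmgk} and the next lemma.

\begin{lemma}
If $(X,f)$ has the loose product property and $h(f)=0$, then $\Delta_n/n\to0$.
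\end{lemma}

\begin{proof}
Suppose that $\Delta_n>cn$ for infinitely many $n$, where $c\in(0,1)$. Choose an integer $K$ with $2e(20K/c+1)<2^{K/4}$. Put $\delta=c/(160K)$ and take $\theta$ from Lemma \ref{lemseam} for $\delta$. Fix $n\ge1/\theta$ and orbit words $u^0,u^1$ of length $n$ with $\ed(u^0,u^1)>cn$.

Let $L=KJ$ with $J$ large. For each $a\in\{0,1\}^L$, the word $u^{a_0}\cdots u^{a_{L-1}}$ is within $\delta Ln$ of an orbit word of length $Ln$. Since $h(f)=0$, there is an $(Ln,\delta)$-spanning set with $e^{o(J)}$ points. So there are a word $v$ of length $Ln$ and a set $\mathcal A\subset\{0,1\}^L$ with $|\mathcal A|\ge2^Le^{-o(J)}$ such that
$$\ed(u^{a_0}\cdots u^{a_{L-1}},v)\le2\delta Ln\quad\text{for all }a\in\mathcal A.$$

For each $a\in\mathcal A$, Lemma \ref{lemed}(iii) gives $0=t_0\le\dots\le t_L=Ln$ such that the numbers $g_j=\ed(u^{a_j},v_{[t_j,t_{j+1})})$ have sum at most $2\delta Ln$. Note that $|t_{j+1}-t_j-n|\le g_j$. Divide the indices into $J$ consecutive groups of size $K$. Call a group \emph{bad} if the sum of its $g_j$ exceeds $cn/20$. There are at most $J/4$ bad groups.

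Attach to $a$ a record consisting of the nondecreasing sequence $\lfloor20t_{Ki}/(cn)\rfloor$ for $0\le i<J$, the set of bad groups, and the symbols of $a$ in the bad groups. The number of possible records is at most
$$\binom{\lfloor20KJ/c\rfloor+J}J\,2^J\,2^{KJ/4}\le\bigl(2e(20K/c+1)\bigr)^J2^{KJ/4}\le2^{L/2}.$$

Suppose that $a$ and $a'$ have the same record, and consider a group that is not bad. Their first cut points in this group differ by less than $cn/20$. Hence all their corresponding cut points in it, including the last, differ by at most $3cn/20$. For $j$ in this group, Lemma \ref{lemed}(i) gives
$$\ed(u^{a_j},u^{a'_j})\le\frac{cn}{20}+\frac{6cn}{20}+\frac{cn}{20}<cn,$$
so $a_j=a_j'$. Thus the record determines $a$, and $|\mathcal A|\le2^{L/2}$. This is a contradiction for large $J$.
\end{proof}

\subsection{The converse implications}
Assume (3) and let $\ep>0$. By Theorem \ref{thmgk}, the open sets $\{(x,y):\ed([x]_k,[y]_k)<\ep k\}$ cover $X\times X$. By compactness those with $k\le k_0$ suffice, for some $k_0$. Cutting a pair of orbits successively into such pieces gives $\Delta_n\le\ep n+k_0$. So $\Delta_n/n\to0$. For any $z,x_1,\dots,x_L\in X$ we have
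$$\ed([x_1]_n\cdots[x_L]_n,[z]_{Ln})\le L\Delta_n.$$
Hence the loose product property holds, which gives (2).

Finally, assume (2). If $h(f)>0$, Corollary \ref{corent} would give ergodic measures with different entropies. So $h(f)=0$, which is (1). This completes the proof of Theorem \ref{thmzero}.

\section{Examples}

\begin{example}
We refer to \cite{KLO} for the tracing properties named here. Almost specification gives the mean product property directly, as it traces adjacent segments of length $n$ with $o(n)$ mistakes in each. Weak specification gives it too: omit the last $o(n)$ letters of each segment to make room for the gaps. Under average shadowing, repeat the word $[x_1]_n\cdots[x_L]_n$ periodically. For $n$ large, independently of $L$ and the $x_i$, this is an average pseudo-orbit that is traced with mean error less than $\ep$. Then some period is traced with mean error less than $\ep$, so the mean product property holds. By Theorem \ref{thmuniv}, all these systems are universal.
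\end{example}

\begin{example}
Our hypothesis is strictly weaker than the approximate product property. In \cite{KLO2} there is a proximal subshift of positive entropy with the average shadowing property, so Theorem \ref{thmuniv} applies to it. A positive-entropy system with the approximate product property has two disjoint nonempty compact invariant sets \cite[Section 3]{Sun}, and therefore cannot be proximal.
\end{example}

\begin{example}
Transitive graph maps and transitive systems with the shadowing property have the approximate product property; see the list in \cite[Section 1]{Sunint}. Theorem \ref{thmuniv} and Corollary \ref{corent} apply to all of them. This includes systems of infinite entropy and systems whose entropy map is not upper semi-continuous.
\end{example}

\begin{example}\label{exrot}
Let $T$ be any ergodic automorphism. It has at most countably many eigenvalues, so we can choose an irrational $\alpha$ such that $e^{2\pi i\alpha}$ is not among them. Let $(X,f)$ be the product of the circle rotation by $\alpha$ with a full shift of entropy greater than $h(T)$. If $h(T)=\infty$, use the alphabet $[0,1]$.

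For each $\delta>0$, the rotation brings any point within $\delta$ of any other in a bounded number of steps. The shift coordinate can be prescribed freely. So $(X,f)$ has the approximate product property. Every invariant measure has the eigenvalue $e^{2\pi i\alpha}$, and hence none is isomorphic to $T$.
\end{example}

\begin{example}\label{exend}
Let $(X,f)$ be the full shift on two symbols. Its only invariant measure of entropy $\ln2$ is Bernoulli. Let $T$ be the product of that Bernoulli shift with Feldman's ergodic zero-entropy automorphism that is not loosely Bernoulli \cite{Fe}. Then $T$ is ergodic and $h(T)=h(f)$. The loosely Bernoulli property passes to factors and is invariant under Kakutani equivalence \cite{ORW}. So no ergodic measure of $(X,f)$ is evenly Kakutani equivalent to $T$.
\end{example}

\end{document}
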